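\documentclass[12pt]{amsart}
\usepackage{amssymb}
\title{Exact filtrations on Harish-Chandra modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kf}{\mathfrak{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\vf}{\mathfrak{v}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Cat}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Str}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\V}{\operatorname{V}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
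\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{defi}[Thm]{Definition}
\numberwithin{equation}{section}
\begin{document}
\begin{abstract}
We put a good filtration on every Harish-Chandra $(\g,K)$-module of finite length so that all homomorphisms are strict and all associated graded modules have radical annihilators.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a complex semisimple group with Lie algebra $\g$, and set $\U:=U(\g)$. Take an involution $\sigma$ of $\g$, and let $K\subset G$ be the connected subgroup with Lie algebra $\kf:=\g^\sigma$. We write $\HC(\U,K)$ for the category of Harish-Chandra (HC) $(\g,K)$-modules of finite length. A filtration on such a module $M$ is {\it good} if it is $K$-stable, compatible with the PBW filtration, and $\gr M$ is finitely generated over $S(\g)$. The support of $\gr M$ is the associated variety $\V(M)$.

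Suppose that $\V(M)$ lies in the closure of a nilpotent orbit $\mathbb{O}\subset\g^*$ and that no nonzero submodule of $M$ is supported on $\partial\mathbb{O}$. Losev proved in \cite[Theorem 1.1]{L} that $M$ then has exactly one good filtration with the following properties.
\begin{itemize}
\item[(a)] The ideal $I:=\operatorname{Ann}_{S(\g)}(\gr M)$ is radical.
\item[(b)] The non-zero-divisors of $S(\g)/I$ act injectively on $\gr M$.
\item[(c)] The fibers of $\gr M$ at the points of $\V(M)\cap\mathbb{O}$ live in Kazhdan degrees $0$ and $1$.
\end{itemize}
For fixed $\mathbb{O}$, homomorphisms preserve these filtrations. However, the modules in question do not form an abelian category, and nothing is said about strictness.

Our main result removes the hypothesis on $M$, keeps (a), and replaces functoriality with exactness.

\begin{Thm}\label{Thm:main}
One can assign a good filtration $F_\bullet M$ to every $M\in\HC(\U,K)$ so that the following hold.
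\begin{enumerate}
\item For every homomorphism $\varphi:M\to M'$ we have $\varphi(F_iM)=\varphi(M)\cap F_iM'$. So $M\mapsto\gr M$ is an exact functor on $\HC(\U,K)$.
\item The annihilator of $\gr M$ in $S(\g)$ is radical.
\item If $M$ is irreducible with real infinitesimal character, then $F_\bullet M$ is a shift of the Hodge filtration of Schmid and Vilonen.
\end{enumerate}
\end{Thm}

The infinitesimal characters in (1) and (2) may be singular or non-real, and the center of $\U$ need not act semisimply. The filtration is in general different from Losev's. This cannot be avoided: once (1) and (2) hold, neither (b) nor (c) can be kept, even for the modules treated in \cite{L}.

\begin{Ex}
Let $G=\operatorname{SL}_2$ and let $K$ be the diagonal torus. Let $M$ be the lowest weight Verma module with weight basis $v_{-2},v_0,v_2,\ldots$, where $ev_n=v_{n+2}$. It has the irreducible submodule $M'$ spanned by $v_4,v_6,\ldots$, and the quotient $L$ is irreducible of dimension $3$. All three modules satisfy Losev's hypothesis. Take any filtrations satisfying (1) and (2). Then $\g$ kills $\gr L$.

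If (b) held for $M$, then $e$ would be injective on $\gr M$. It would then act nontrivially on $\gr L=\gr M/\gr M'$, a contradiction. If (c) holds for $L$, then $\gr L$ is in degree $0$. So $v_2\in F_0M$ and $v_{2k+2}\in F_kM'$ for $k>0$. But (c) for $M'$ says that $v_{2k+2}$ has degree exactly $k+1$ for $k\gg0$.
\end{Ex}

Part (2) rests on a statement about Hodge modules that is of independent interest. Let $\B$ be the flag variety and $\mu:T^*\B\to\g^*$ the moment map.

\begin{Thm}\label{Thm:radical}
Let $\N$ be a $K$-equivariant monodromic mixed Hodge module on $\B$ whose weights lie in $\{w-1,w\}$ for some $w$. Then every element of $S(\g)$ vanishing on $\mu(\Ch\N)$ annihilates $\gr\N$.
\end{Thm}

In particular, the Hodge filtration on any irreducible HC module with real infinitesimal character satisfies (a). As far as we know, this was available only for special classes, such as the unipotent representations whose Hodge filtrations are computed in \cite{DM}.

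Let us comment on other earlier work. Canonical lattices with reduced support for regular holonomic systems go back to Kashiwara and Kawai \cite{KK}. The Hodge filtration on HC modules was introduced in \cite{SV}. Davis and Vilonen \cite{DV2} proved that it is exact, but it depends on a Hodge structure on the module, requires a real infinitesimal character, and is respected only by morphisms of Hodge modules. Our construction modifies it using the Hodge numbers computed in \cite{DV1}. The use of Hodge structures on projective covers follows \cite[Section 4.5]{BGS}, and the formal decomposition along a Slodowy slice is the classical limit of the one in \cite[Section 2]{L}.

There are two limitations. We work in the setting of \cite[Theorem 1.1]{L} and do not treat the covers of $K$, twists and Dixmier algebras allowed in \cite[Section 3]{L}. Also, for each non-real infinitesimal character we fix one auxiliary real number, on which the filtration may depend. For real infinitesimal characters no such choice is made.

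Section \ref{S_Hodge} collects what we need about Hodge modules. Theorem \ref{Thm:radical} is proved in Section \ref{S_radical}, and Theorem \ref{Thm:main} in Section \ref{S_filtr}.

\section{Hodge modules on the flag variety}\label{S_Hodge}
\subsection{Localization}
Passing to a cover, we may assume that $G$ is simply connected, so that $K=G^\sigma$. Let $H$ be the abstract Cartan, $W$ the Weyl group and $X\to\B$ the base affine space. Let $\tilde\D$ be the sheaf on $\B$ of $H$-invariant differential operators on $X$. Then $\tilde\U:=\Gamma(\tilde\D)=\U\otimes_{Z}S(\h)$, where $Z=S(\h)^W$ is the center of $\U$ (we include the $\rho$-shift).

For $\lambda\in\h^*$, let $\Cat_\lambda$ be the category of $K$-equivariant coherent $\tilde\D$-modules on which $\h$ has generalized eigenvalue $\lambda$. It is a full subcategory of the regular holonomic $\D_X$-modules. It has finitely many simple objects $j_{!*}\gamma$, where $\gamma$ is an equivariant twisted local system of rank one on a $K$-orbit $Q$.

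If $\lambda$ is integrally dominant, then $\Gamma$ is an exact quotient functor from $\Cat_\lambda$ to the HC $\tilde\U$-modules with generalized eigenvalue $\lambda$. Its left adjoint $\Delta=\tilde\D\otimes_{\tilde\U}\bullet$ satisfies $\Gamma\Delta=\operatorname{id}$; see \cite{BB}. Since $\gr\Delta(M)$ is a quotient of the pullback of $\gr M$, we have
\begin{equation}\label{eq:supp}
\mu(\Ch\Delta(M))\subset\V(M).
\end{equation}

\subsection{Hodge objects}
Let $\nu\in\h^*$ be real. A {\it Hodge object} is a complex mixed Hodge module on $X$ whose underlying module is in $\Cat_\nu$. We use the conventions of \cite{DV1,DV2} and write $F^H$ for the increasing Hodge filtration. The Hodge structure $\C^{p,q}$ has weight $p+q$, its filtration jumps at $-p$, and $\C(1)=\C^{-1,-1}$. The symbols $\Hom$ and $\Ext$ refer to the underlying $\D_X$-modules. The first two facts below belong to the general theory \cite{S1,S2}, see also \cite[Section 2]{DV2}.

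\begin{itemize}
\item[(H1)] $F^H$ is a $K$-stable good filtration, and morphisms of Hodge objects are strict for $F^H$ and the weight filtration. The simple Hodge objects are the $j_{!*}\gamma\otimes\C^{p,q}$. For $h\in\h$, the operator $h-\nu(h)$ is a morphism $\N(1)\to\N$.
\item[(H2)] The spaces $\Ext^i(\N,\N')$ carry functorial mixed Hodge structures, and the evaluation $\Hom(\N,\N')\otimes\N\to\N'$ is a morphism of Hodge objects. A class in $\Ext^1(\N,\N')$ given by a morphism from $\C^{0,0}$ comes from an extension of mixed Hodge modules.
\item[(H3)] If $\nu$ is dominant, then $H^i(\B,F^H_k\N)=0$ for $i>0$ and all $k$ \cite[Theorem 1.3]{DV2}. (The monodromic case follows from the twisted one by extensions.)
\item[(H4)] There are explicit numbers $\ell_H(\gamma)$ such that every composition factor $j_{!*}\gamma'\otimes\C^{p,q}$ of $j_!\gamma$ satisfies $p-q=\ell_H(\gamma')-\ell_H(\gamma)$ \cite[Theorem 1.1]{DV1}.
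\item[(H5)] Let $\alpha$ be a simple root with $\langle\nu,\alpha^\vee\rangle=0$, and let $\bullet^\alpha$ denote the twist of a $\tilde\U$-module by $s_\alpha$. The Hodge intertwining functor $\mathcal{I}$ for $s_\alpha$, given by convolution with a $G$-equivariant kernel, satisfies $R\Gamma(\mathcal{I}\N)\cong R\Gamma(\N)^\alpha$ as filtered complexes \cite[Sections 1.5 and 3]{DM}. (This is the case of their comparison theorem in which the error term is zero.)
\end{itemize}

The extensions that lie in $\Cat_\nu$ form a Hodge substructure $\Ext^1_K\subset\Ext^1$. Indeed, since $K$ is connected, $\Ext^1_K$ is the kernel of the difference of the pullbacks along the action and the projection $K\times X\to X$.

For a simple Hodge object $\Ss=j_{!*}\gamma\otimes\C^{p,q}$, let $w(\Ss)$ be its weight and set
$$\tau(\Ss):=p-q-\ell_H(\gamma),\qquad c(\Ss):=\left\lfloor-\frac{w(\Ss)+\tau(\Ss)}{2}\right\rfloor.$$
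We call $c(\Ss)$ the {\it level}. Tensoring with $\C^{p,q}$ adds $-p$ both to the level and to the jumps of $F^H$. So every simple object of $\Cat_\nu$ has a lift of level $0$, and all such lifts have the same Hodge filtration.

\subsection{Projective covers}
\begin{Lem}\label{Lem:ext}
Let $\Ss,\Ss'$ be simple Hodge objects. Every composition factor $\C^{p,q}$ of $\Ext^1(\Ss,\Ss')$ satisfies
$$p-q=\tau(\Ss')-\tau(\Ss),\qquad p+q>w(\Ss')-w(\Ss).$$
\end{Lem}
\begin{proof}
We may assume that $\Ss=j_{!*}\gamma$ and $\Ss'=j_{!*}\gamma'$, with orbits $Q,Q'$.

If $Q\not\subset\overline{Q'}$, then $\Ext^1(\Ss,\Ss')=\Hom(\mathcal{R},\Ss')$ for $\mathcal{R}:=\ker(j_!\gamma\to\Ss)$. So $\Ext^1(\Ss,\Ss')^*\otimes\Ss'$ is a quotient of $\mathcal{R}$. The composition factors of $\mathcal{R}$ have weight less than $w(\Ss)$, and by (H4) they have the same $\tau$ as $\Ss$. The claim follows.

If $Q'\not\subset\overline{Q}$, we argue in the same way with $\Ext^1(\Ss,\Ss')=\Hom(\Ss,j_*\gamma'/\Ss')$. Here (H4) applies to $j_*\gamma'$ because Hermitian duality interchanges $j_!$ and $j_*$ and acts on a simple object by a Tate twist.

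Finally, let $Q=Q'$ and let $\tilde Q\subset X$ be its preimage, a homogeneous space for $K\times H$. Any extension is the intermediate extension of its restriction to $\tilde Q$. So $\Ext^1(\Ss,\Ss')$ embeds into $H^1(\tilde Q,\gamma^\vee\otimes\gamma')$. Pullback embeds the latter into the component of $H^1(K\times H)$ on which the stabilizer acts by the character corresponding to $\gamma^\vee\otimes\gamma'$. The stabilizer acts trivially, so this component vanishes unless $\gamma\cong\gamma'$. It remains to note that $H^1(K\times H)$ has type $(1,1)$.
\end{proof}

By a {\it truncation} of $\Cat_\nu$ we mean the full subcategory of objects of Loewy length at most $m$ with composition factors in a given set.

\begin{Prop}\label{Prop:proj}
Let $\Ll$ be a simple Hodge object of level $0$ and weight $w$ lying in a truncation. Its projective cover there lifts to a Hodge object $\Pp$ with head $\Ll$ and the following properties. All composition factors of $\Pp$ have weight $\leqslant w$ and level $\geqslant0$. Those of weight $\leqslant w-2$ have level $\geqslant1$.
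\end{Prop}
\begin{proof}
The projective covers for $m=1,2,\ldots$ are $\Pp^1=\Ll$ and the universal extensions
$$0\to\bigoplus_{\Ss'}\Ext^1_K(\Pp^m,\Ss')^*\otimes\Ss'\to\Pp^{m+1}\to\Pp^m\to0,$$
where $\Ss'$ runs over the given set. The universal class is a morphism from $\C^{0,0}$, so $\Pp^{m+1}$ lifts by (H2). Each composition factor of $\Ext^1(\Pp^m,\Ss')$ occurs in $\Ext^1(\Ss,\Ss')$ for some composition factor $\Ss$ of $\Pp^m$. By Lemma \ref{Lem:ext} and induction, all composition factors of $\Pp^{m+1}$ have the same $\tau$ as $\Ll$ and weight $\leqslant w$. Now use the definition of the level.
\end{proof}

\section{Radical annihilators}\label{S_radical}
In this section we prove Theorem \ref{Thm:radical}. For $\N$ as in that theorem, $h-\nu(h):\N(1)\to\N$ vanishes for weight reasons. So $\gr\N$ is a $K$-equivariant coherent sheaf on $Y:=T^*\B$, and it is killed by $\kf$. Set $r:=\dim\B$.

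\subsection{Hard Lefschetz}
On a smooth variety, a class $\kappa\in H^1(\mathcal{T})$ gives a natural transformation $\eta:\F\to\F[2]$, the contraction of $\kappa$ with the Atiyah class of $\F$. It is the obstruction to lifting $\F$ to the first order deformation defined by $\kappa$, see \cite{BF,HT}.

Fix an ample line bundle on $\B$, with Chern class $c_1\in H^1(\B,\Omega^1_\B)$. One-forms on $\B$ are vertical vector fields on $Y$, so $c_1$ gives a class $\kappa\in H^1(Y,\mathcal{T}_Y)$. The corresponding deformation of $Y$ is a twisted cotangent bundle. It carries a $G$-action and an equivariant map to $\g^*$ extending $\mu$.

\begin{Lem}\label{Lem:HL}
Let $\Ll$ be a pure Hodge object, $\F:=\gr\Ll$, and let $\E:=R\Hom_Y(\F,\F)$, a complex of $S(\g)$-modules. For $\chi\in\g^*$ and $0\leqslant d\leqslant r$, the map of local cohomology groups
$$\eta^{r-d}:H^d_\chi(\E)\to H^{2r-d}_\chi(\E)$$
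is injective.
\end{Lem}
\begin{proof}
{\it Step 1}. Pull back $\Ll\boxtimes\mathbb{D}\Ll$ along the smooth map $G\times X\to X\times X$, $(g,x)\mapsto(gx,x)$. The two twists cancel, so the result descends to a pure Hodge module on $G\times\B$. Let $\Theta$ be its direct image to $G$, and let $\iota:\g^*=T_1^*G\hookrightarrow T^*G$ be the inclusion. We claim that
\begin{equation}\label{eq:theta}
L\iota^*\gr\Theta\cong\E[r],
\end{equation}
and that the Lefschetz operator $\ell$ corresponds to a nonzero multiple of $\eta$.

Indeed, $\gr\Theta$ is the direct image of the graded relative de Rham complex. Set $\F':=\gr\mathbb{D}\Ll$. By base change,
$$L\iota^*\gr\Theta\cong R\Gamma\big(\B,\Omega^\bullet_\B\otimes(\F\otimes^L_{\Str_\B}\F')\big)[r].$$
Here the differential comes from the diagonal action of vector fields, and $S(\g)$ acts through $\F$. Let $a$ be multiplication by $-1$ in the fibers of $Y$. The complex $\Omega^\bullet_\B\otimes(\F\otimes^L_{\Str_\B}\F')[r]$ computes $\omega_\B\otimes\F\otimes^L_{\Str_Y}a^*\F'$ by means of the Koszul resolution of the diagonal in $Y\times_\B Y$. By \cite[Lemme 5.1.13]{S1}, the associated graded of a Hodge module is Cohen-Macaulay, and so $\omega_\B\otimes a^*\F'\cong R\mathcal{H}om(\F,\Str_Y)[r]$. This gives (\ref{eq:theta}).

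The operator $\ell$ is the product with $c_1$. On the Koszul resolution, the product with a one-form is the contraction with the corresponding vertical vector field. So, up to a scalar, $\ell$ is induced by the degree $2$ endomorphism of the structure sheaf of the diagonal that defines $\eta$.

{\it Step 2}. We use Saito's direct image theorem \cite[Th\'eor\`eme 5.3.1]{S1} and the resulting decomposition. They give $\gr\Theta\cong\bigoplus_kC^k[-k]$, where $C^k$ is the associated graded of a pure Hodge module on $G$, and $\ell^k:C^{-k}\to C^k$ is an isomorphism.

The sheaf $C^k$ is zero or Cohen-Macaulay of dimension $\dim G$, and $\iota$ has codimension $\dim G$. Hence $R\Gamma_\chi(L\iota^*C^k)$ lives in degrees $\geqslant0$. Set $n:=r-d$. It follows that
$$H^d_\chi(\E)=\bigoplus_kH_\chi^{-n-k}(L\iota^*C^k)$$
involves only the summands with $k\leqslant-n$.

The restriction of $\ell^n$ to $\bigoplus_{k\leqslant-n}C^k[-k]$ is split injective on cohomology sheaves. Composing it with the sum of the left inverses, we get a quasi-isomorphism. So it is split injective in the derived category, and the lemma follows.
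\end{proof}

\subsection{Restriction to slices}
Let $\chi\in\kf^\perp$ be nilpotent, $d:=\dim K\chi$ and $n:=r-d$. Let $S$ be a Slodowy slice at $\chi$ that is stable under $-\sigma$. Then $\tilde S:=\mu^{-1}(S)$ is a smooth symplectic variety of dimension $2n$. The Kazhdan action contracts $S$ to $\chi$ and lifts to $\tilde S$. Set $\B_\chi:=\mu^{-1}(\chi)$.

Choose a $\sigma$-stable complement $\vf_+\oplus\vf_-$ to $\g_\chi$ in $\g$, where $\sigma=\pm1$ on $\vf_\pm$. Both summands have dimension $d$. The map $(u,v,s)\mapsto\exp(u)\exp(v)s$ identifies the completions of $\vf_+\times\vf_-\times S$ and $\g^*$ at $\chi$. Over these completions it identifies $\vf_+\times\vf_-\times\tilde S$ with $Y$. The same holds for the deformation of $Y$, so $\kappa$ and $\eta$ come from $\tilde S$; we keep the notation.

In these coordinates $-\sigma$ is $(u,v,s)\mapsto(u,-v,-\sigma s)$. So $v$ vanishes on $\kf^\perp$. Hence a $K$-equivariant coherent sheaf $\F$ on $Y$ killed by $\kf$ becomes
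\begin{equation}\label{eq:decomp}
\Str_{\vf_+\times\{0\}}\boxtimes\F_S,\qquad\text{where }\F_S:=\F|_{\tilde S}.
\end{equation}
In particular, the functor $\F\mapsto\F_S$ is exact on such sheaves.

Let $\Hh$ be a coherent sheaf on $\tilde S$. Write $T(\Hh)\subset\End(\Hh)$ for the finite dimensional ideal of endomorphisms whose image is supported on $\B_\chi$. The canonical bundle of $\tilde S$ is trivial. So Serre duality gives a trace $\operatorname{Tr}:\Ext^{2n}_{\B_\chi}(\Hh,\Hh)\to\C$, which makes its source dual to the completion of $\End(\Hh)$ at $\chi$. For $b\in T(\Hh)$, set
$$\tr(b):=\operatorname{Tr}(b\eta^n).$$
Since $\eta$ is natural, we have $\tr(xy)=\tr(yx)$ for morphisms $x,y$ between two sheaves, one of which is supported on $\B_\chi$. Therefore $\tr(b)=\tr(b|_{\operatorname{im}b})$. Iterating, we see that $\tr(b)=0$ if $b$ is nilpotent.

\begin{Lem}\label{Lem:nondeg}
Let $\Hh=(\gr\Ll)_S$ for a pure Hodge object $\Ll$, and let $b\in T(\Hh)$. If $\tr(ab)=0$ for all $a\in\End(\Hh)$, then $b=0$. Moreover, $T(\Hh)$ is generated by a central idempotent of $\End(\Hh)$.
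\end{Lem}
\begin{proof}
Let $\E$ be as in Lemma \ref{Lem:HL}. By (\ref{eq:decomp}),
$$R\Gamma_\chi(\E)\cong H^d_0(\C[\vf_+])[-d]\otimes\Lambda^\bullet\vf_-\otimes R\Gamma_\chi R\Hom(\Hh,\Hh),$$
where $\Lambda^i\vf_-$ is in degree $i$ and $\eta$ acts on the last factor. So Lemma \ref{Lem:HL} says that $b\mapsto b\eta^n$ embeds $T(\Hh)$ into $\Ext^{2n}_{\B_\chi}(\Hh,\Hh)$. Duality gives the first claim.

If $b$ is in the radical of the algebra $T(\Hh)$, then so is $(ab)^2=(aba)b$ for every $a\in\End(\Hh)$. So $ab$ is nilpotent, and $b=0$. Thus the ideal $T(\Hh)$ is a semisimple algebra. Its unit is the required idempotent.
\end{proof}

\begin{Lem}\label{Lem:vanish}
If $f\in\C[S]$ vanishes at $\chi$, then $f\kappa^n=0$ in $H^n(\tilde S,\Lambda^n\mathcal{T}_{\tilde S})$.
\end{Lem}
\begin{proof}
The morphism $\tilde S\to S$ is projective and semismall. So the direct image of $\mathbb{Q}[2n]$ is a single Hodge module. Its graded de Rham complexes, which are the $R\mu_*\Omega^p[2n-p]$, therefore live in degrees $\leqslant0$. In particular $H^n(\tilde S,\Omega^{n+1})=0$; compare to \cite{Ka}.

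The symplectic form gives $\Omega^{n-1}\cong\Omega^{n+1}$ and $\Lambda^n\mathcal{T}\cong\Omega^n$. By Cartan's formula, the Lie derivative along the Kazhdan vector field acts on $H^n(\tilde S,\Omega^n)$ by a sum of two maps that factor through $H^n(\tilde S,\Omega^{n\pm1})=0$. So $H^n(\tilde S,\Omega^n)$ has weight $0$. The maximal ideal of $\chi$ has only nonzero weights, and hence kills this space.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:radical}}
\begin{proof}
Set $\G:=\gr\N$, and let $I$ be the ideal of $\mu(\Ch\N)$. Suppose that $I\G\neq0$. Choose $\chi$ in a $K$-orbit that is open in $\mu(\operatorname{Supp}I\G)$. Then $I\G_S=(I\G)_S$ is nonzero and is supported on $\B_\chi$. We take $f\in I$ and show that $f\G_S=0$, which is a contradiction.

{\it Step 1}. Suppose $\N$ is pure. Then $f$ acts on $\G_S$ by a central nilpotent element $b\in T(\G_S)$. All products $ab$ are nilpotent, so $b=0$ by Lemma \ref{Lem:nondeg}. This proves the theorem for pure modules.

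{\it Step 2}. In general, the weight filtration gives an exact sequence
$$0\to\Hh'\to\G_S\to\Hh''\to0,$$
and $f$ kills $\Hh'$ and $\Hh''$ by Step 1. So $f$ acts on $\G_S$ through a morphism $b:\Hh''\to\Hh'$. Set $\Hh:=\Hh'\oplus\Hh''$ and view $b$ as an element of $T(\Hh)$. Lemma \ref{Lem:nondeg} applies to $\Hh$, because tensoring with $\C^{0,1}$ changes the weight but not the associated graded. Let $e$ be the idempotent from that lemma. The sheaf $\K:=e\Hh''$ is supported on $\B_\chi$, and $b$ factors through the projection $\Hh''\to\K$.

Take $a\in\End(\Hh)$, and let $a_0:\Hh'\to\K$ be its component. Then $\tr(ab)=\tr(b_0)$, where $b_0:=a_0b|_\K\in\End(\K)$. It remains to show that $\tr(b_0)=0$.

{\it Step 3}. Pull the extension $\G_S$ back to $\K$ and push it out along $a_0$. We get a self-extension $\tilde\K$ of $\K$, that is, a deformation of $\K$ flat over $\C[\epsilon]/(\epsilon^2)$. The function $f$ acts on $\tilde\K$ by $\epsilon b_0$. The transformation $\eta$ and the Serre trace make sense over $\C[\epsilon]/(\epsilon^2)$ and commute with base change. Therefore
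$$\operatorname{Tr}_{\tilde\K}(f\eta^n)=\epsilon\tr(b_0).$$
On the other hand, up to a nonzero scalar, $f\eta^n$ is the contraction of $f\kappa^n$ with the $n$th power of the relative Atiyah class of $\tilde\K$. It vanishes by Lemma \ref{Lem:vanish}. So $\tr(b_0)=0$, and $b=0$ by Lemma \ref{Lem:nondeg}.
\end{proof}

\section{Exact filtration}\label{S_filtr}
\subsection{Non-real parameters}
Every infinitesimal character has a unique representative $\lambda=\lambda_1+\sqrt{-1}\beta$ with $\lambda_1,\beta$ real, $\beta$ dominant, and $\lambda_1$ dominant for the roots orthogonal to $\beta$. We fix such a $\lambda$. It is integrally dominant, and its stabilizer $W_\lambda$ is generated by simple reflections. We assume that $\Cat_\lambda\neq0$.

\begin{Lem}\label{Lem:nonreal}
There are a real dominant $\nu$ and an equivalence $\Cat_\nu\to\Cat_\lambda$, $\M\mapsto\M_z$, with the following property. For each Hodge object $\N$ in $\Cat_\nu$, the module $\N_z$ has a $K$-stable good filtration $F^H$ with $\gr\N_z\cong\gr\N$. The filtration and the isomorphism are functorial in $\N$ and commute with tensoring by mixed Hodge structures.
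\end{Lem}
\begin{proof}
If $\beta=0$, take $\nu=\lambda$ and $\M_z=\M$. Now let $\beta\neq0$.

{\it Step 1}. A $K$-orbit $Q$ defines an involution $\sigma_Q$ of $\h^*$. If $Q$ carries an equivariant local system with parameter $\lambda$, then $(1+\sigma_Q)(\lambda-\rho)$ is integral, and so $\sigma_Q\beta=-\beta$. Fix $t>0$ such that $\nu:=\lambda_1+t\beta$ is dominant and the same conclusion holds for all orbits carrying local systems with parameter $\nu$. All large $t$ outside a discrete set will do. Put $z:=\sqrt{-1}-t$, so that $\lambda=\nu+z\beta$.

Let $\pi:\B\to\B_\beta$ be the projection to the partial flag variety defined by $\beta$. If $\sigma_Q\beta=-\beta$, then the parabolic subgroups in $\pi(Q)$ are opposite to their images under $\sigma$. So $O:=\pi(Q)$ is the open $K$-orbit in $\B_\beta$, and it is affine. Let $j$ be the inclusion of $\pi^{-1}(O)$. No nonzero object of $\Cat_\nu$ or $\Cat_\lambda$ is supported on the complement. Hence $\M=j_*j^*\M$ for all objects $\M$ of these categories.

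The weight $\beta$ is a real combination of characters of the Levi subgroup that are negated by $\sigma_Q$. Their squares are trivial on the stabilizer in $K$ of a point of $O$. So there is a product $\varphi$ of real powers of $K$-invariant invertible $H$-eigenfunctions on the preimage of $O$ in $X$ that has weight $\beta$.

For a $\C[s]$-module $R$, let $\M_R$ denote $\M\otimes R$ with the action twisted by $\varphi^s$. Thus $\xi\in\g$ acts by $\xi+s\,\xi(\log\varphi)$, where $\xi(\log\varphi)\in\C[O]$, and $h\in\h$ acts by $h+s\beta(h)$. Taking $R=\C[s]/(s-z)$ gives the equivalence $\M\mapsto\M_z$.

{\it Step 2}. Write $\N_m$ for $\N_R$ with $R=\C[s]/(s^m)$. It is the direct image under $j$ of the tensor product of $j^*\N$ with a logarithmic variation of mixed Hodge structure. So it is a Hodge object, with exact sequences
$$0\to\N_{m-1}(1)\xrightarrow{s}\N_m\to\N\to0.$$
Set $\mathbf{F}_k:=\varprojlim_mF^H_k\N_m\subset\N[[s]]$. Over $O$ this is the finite sum $\bigoplus_{l\geqslant0}s^lF^H_{k-l}\N$. Since $\N=j_*j^*\N$, we get $\mathbf{F}_k\subset\N[s]$ everywhere. By strictness we have exact sequences
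\begin{equation}\label{eq:F}
0\to\mathbf{F}_{k-1}\xrightarrow{s}\mathbf{F}_k\to F^H_k\N\to0.
\end{equation}
So $\mathbf{N}:=\bigcup_k\mathbf{F}_k$ is a filtered $\tilde\D[s]$-submodule of $\N_{\C[s]}$, and $s$ acts injectively on $\gr\mathbf{N}$ with cokernel $\gr\N$. It follows that $\mathbf{N}/(s-z)\mathbf{N}$ has associated graded $\gr\N$, and in particular lies in $\Cat_\lambda$. Its natural map to $\N_z$ is an isomorphism over $O$, hence everywhere by Step 1. We define $F^H_k\N_z$ as the image of $\mathbf{F}_k$. The remaining claims are clear from the construction.
\end{proof}

Consider the exact functor $\Phi(\M):=\Gamma(\M_z)$ on $\Cat_\nu$. As a vector space, $\Phi(\M)$ is $\Gamma(\M)$. For a Hodge object $\N$, set $F^H_k\Phi(\N):=\Gamma(F^H_k\N_z)$. By (H3) we have
\begin{equation}\label{eq:gr}
\gr\Phi(\N)\cong\Gamma(\gr\N),
\end{equation}
and this is an exact functor of $\N$. So the filtrations $F^H\Phi(\N)$ are good, and morphisms of Hodge objects are strict for them.

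\subsection{Construction and properties}
We call a Hodge object {\it effective} if all its composition factors $\Ss$ with $\Gamma(\Ss)\neq0$ have level $\geqslant0$.

\begin{defi}\label{defi:F}
For $\M\in\Cat_\nu$, set
$$F_i\Phi(\M):=\sum_{\N,\phi}\phi\big(F^H_i\Phi(\N)\big).$$
Here $\N$ runs over the effective Hodge objects, and $\phi$ runs over all morphisms $\N\to\M$ in $\Cat_\nu$.
\end{defi}

In other words, $F$ is the smallest functorial filtration that contains the Hodge filtration on effective objects.

Choose a truncation containing $\M$. Let $\Ll_1,\ldots,\Ll_k$ be lifts of level $0$ of its simple objects, and let $\Pp_1,\ldots,\Pp_k$ be the covers from Proposition \ref{Prop:proj}. They are effective. Choose subspaces $\Sigma_a\subset\Phi(\Pp_a)$ that map isomorphically to $\Phi(\Ll_a)$ as spaces filtered by $F^H$. The evaluation map
\begin{equation}\label{eq:ev}
\bigoplus_a\Sigma_a\otimes\Hom(\Pp_a,\M)\to\Phi(\M)
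\end{equation}
is an isomorphism. Indeed, both sides are exact functors on the truncation, and the map is an isomorphism for simple $\M$.

\begin{Prop}\label{Prop:exact}
The map (\ref{eq:ev}) identifies $\bigoplus_aF^H_i\Sigma_a\otimes\Hom(\Pp_a,\M)$ with $F_i\Phi(\M)$. Consequently, $F$ is a good filtration, the functors $F_i\Phi$ are exact, and $F=F^H$ on simple objects of level $0$.
\end{Prop}
\begin{proof}
Let $F'_i\Phi(\M)$ denote the image of the direct sum in the statement. It is functorial on the truncation and is contained in $F_i\Phi(\M)$.

{\it Step 1}. Let $\N$ be a Hodge object in the truncation. By (H2), the map (\ref{eq:ev}) for $\N$ is filtered when all three spaces carry their Hodge filtrations. It is a filtered isomorphism for simple $\N$, and hence for all $\N$ by strictness and induction on the length.

The composition factors $\C^{p,q}$ of $\Hom(\Pp_a,\N)$ correspond to the composition factors $\Ll_a\otimes\C^{p,q}$ of $\N$, which have level $-p$. So if $\N$ is effective and $\Sigma_a\neq0$, then $F^H_{-1}\Hom(\Pp_a,\N)=0$. It follows that
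\begin{equation}\label{eq:incl}
F^H_i\Phi(\N)\subset F'_i\Phi(\N).
\end{equation}

{\it Step 2}. Let $F''$ be defined like $F'$, but for a larger truncation. Applying (\ref{eq:incl}) for $F''$ to the objects $\Pp_a$, we get $F'_i\Phi(\M)\subset F''_i\Phi(\M)$. Both spaces have the same finite dimension
\begin{equation}\label{eq:dim}
\sum_a[\M:\Ll_a]\dim F^H_i\Phi(\Ll_a).
\end{equation}
So $F'$ does not depend on the truncation. Every effective $\N$ lies in some truncation, and (\ref{eq:incl}) now gives $F_i\Phi(\M)\subset F'_i\Phi(\M)$.

Exactness follows because the $\Pp_a$ are projective. Finally, $F$ is the image of the good filtration on $\bigoplus_a\Phi(\Pp_a)\otimes\Hom(\Pp_a,\M)$, with the second factors in degree $0$. So it is good.
\end{proof}

\begin{Prop}\label{Prop:rad}
Every element of $S(\g)$ that vanishes on $\mu(\Ch\M_z)$ annihilates $\gr\Phi(\M)$.
\end{Prop}
\begin{proof}
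We may assume that the element $f$ is homogeneous of degree $l$. Lift it to $\tilde f\in\U_{\leqslant l}$. Take a truncation whose simple objects are exactly the composition factors of $\M$. By Lemma \ref{Lem:nonreal}, $f$ vanishes on $\mu(\Ch\Pp_a)$ for all $a$.

Let $\Pp$ be one of the $\Pp_a$, let $w$ be the weight of its head, and set $\Pp':=W_{w-2}\Pp$. Theorem \ref{Thm:radical} applies to $\Pp/\Pp'$. Together with (\ref{eq:gr}) it gives
$$\tilde f\cdot F^H_i\Phi(\Pp)\subset F^H_{i+l-1}\Phi(\Pp)+F^H_{i+l}\Phi(\Pp').$$
By Proposition \ref{Prop:proj}, $\Pp'(-1)$ is effective. Also $F^H_{i+l}\Phi(\Pp')=F^H_{i+l-1}\Phi(\Pp'(-1))$. So every morphism $\Pp\to\M$ sends the right hand side into $F_{i+l-1}\Phi(\M)$. Proposition \ref{Prop:exact} now yields $\tilde fF_i\Phi(\M)\subset F_{i+l-1}\Phi(\M)$.
\end{proof}

\subsection{Singular parameters}
Let $M$ be a HC $\tilde\U$-module with generalized eigenvalue $\lambda$. Write $M=\Phi(\M)$ and give it the filtration $F$. This does not depend on $\M$. Indeed, $\Delta(M)\to\M_z$ induces an isomorphism on global sections, and this isomorphism is strict by Proposition \ref{Prop:exact}. Using $\Delta$, we also see that all homomorphisms of such modules are strict. By (\ref{eq:supp}) and Proposition \ref{Prop:rad}, the ideal of $\V(M)$ annihilates $\gr M$.

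To pass from $\tilde\U$ to $\U$ we need the following lemma.

\begin{Lem}\label{Lem:W}
If $\alpha$ is a simple root with $\langle\lambda,\alpha^\vee\rangle=0$, then $F_i(M^\alpha)=F_iM$ as subspaces of $M$.
\end{Lem}
\begin{proof}
{\it Step 1}. Let $\lambda$ be real. For a Hodge object $\N$, let $\N'$ be the zeroth cohomology of $\mathcal{I}\N$. By (H3) and (H5), we have $\Gamma(\N')\cong\Gamma(\N)^\alpha$ as filtered modules.

If $\Ss$ is simple, then $\Gamma(\Ss)^\alpha=\Gamma(\Ss)$. So a composition factor of $\Ss'$ with nonzero global sections has the same filtered global sections as $\Ss$, and hence the same level. Since $\N\mapsto\N'$ is half exact, it follows that $\N'$ is effective whenever $\N$ is. In that case $F^H_i\Gamma(\N)\subset F_i(\Gamma(\N)^\alpha)$. Definition \ref{defi:F} gives $F_iM\subset F_i(M^\alpha)$, and the opposite inclusion follows by symmetry.

{\it Step 2}. Let $\beta\neq0$. We express the filtration on $\Phi(\M)$ through the filtrations already defined for the real parameter $\nu$. Set
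$$\hat F_i:=\varprojlim_mF_i\Gamma(\M_m)\subset\Gamma(\M)[[s]],\qquad E_i:=\hat F_i\cap\Gamma(\M)[s].$$
We claim that $F_i\Phi(\M)$ is the space $E_i(z)$ of values at $s=z$ of elements of $E_i$.

By exactness, $\hat F_i$ is a free $\C[[s]]$-module of rank $\dim F_i\Gamma(\M)$. This rank equals $\dim F_i\Phi(\M)$, by (\ref{eq:dim}) and (\ref{eq:gr}). Polynomials with linearly independent values at $z$ are independent over $\C[[s]]$. So $\dim E_i(z)\leqslant\dim F_i\Phi(\M)$.

Conversely, if $\N$ is effective, then so are all $\N_m$. So every $\phi:\N\to\M$ sends $\Gamma(\mathbf{F}_i)$ into $E_i$. The kernel of $\mathbf{F}_i\to F^H_i\N_z$ is isomorphic to $\mathbf{F}_{i-1}$, which has no higher cohomology by (\ref{eq:F}) and (H3). So $\Gamma(\mathbf{F}_i)$ surjects onto $F^H_i\Phi(\N)$. Hence $F_i\Phi(\M)\subset E_i(z)$, and the claim follows.

{\it Step 3}. The reflection $s_\alpha$ fixes $\beta$ and $\nu$. It acts on $\pi_*\tilde\D$, fixing $\g$ and $\Str_{\B_\beta}$. By the localization theorem along the fibers of $\pi$, there is $\M'\in\Cat_\nu$ with $\pi_*\M'\cong(\pi_*\M)^\alpha$. The resulting isomorphism $\Gamma(\M')\cong\Gamma(\M)^\alpha$ is $\C[O]$-linear. So it induces $\Gamma(\M'_R)\cong\Gamma(\M_R)^\alpha$ for all $R$, and in particular $\Phi(\M')\cong\Phi(\M)^\alpha$. By Step 1 it identifies the spaces $E_i$ for $\M$ and $\M'$. Step 2 finishes the proof.
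\end{proof}

\subsection{Proof of Theorem \ref{Thm:main}}
\begin{proof}
The category $\HC(\U,K)$ is the direct sum of its subcategories with a given generalized infinitesimal character. So we may assume that this character is $\lambda$.

Let $\tilde M$ be the generalized $\lambda$-eigenspace for $\h$ in $S(\h)\otimes_ZM$. The functor $M\mapsto\tilde M$ is exact, and $\V(\tilde M)=\V(M)$. The group $W_\lambda$ acts on $\tilde M$ by $\U$-linear automorphisms, and $\tilde M^{W_\lambda}=M$. A simple reflection $s_\alpha\in W_\lambda$ acts as a $\tilde\U$-linear isomorphism $\tilde M\to\tilde M^\alpha$. By Lemma \ref{Lem:W}, $W_\lambda$ preserves $F_i\tilde M$. Set
$$F_iM:=(F_i\tilde M)^{W_\lambda}.$$

Taking invariants of a finite group is exact. So $M\mapsto F_iM$ is an exact functor, which is (1). The $S(\g)$-module $\gr M$ is a direct summand of $\gr\tilde M$. So it is finitely generated and is killed by the ideal of $\V(M)$, which is (2).

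Finally, let $M$ be irreducible and $\lambda$ real. View $M$ as a $\tilde\U$-module on which $\h$ acts by $\lambda$. The natural map $\tilde M\to M$ is strict, $W_\lambda$-invariant, and restricts to the identity on $\tilde M^{W_\lambda}$. So the two filtrations on $M$ agree, and (3) follows from Proposition \ref{Prop:exact}.
\end{proof}

\begin{thebibliography}{DV2}
\bibitem[BB]{BB} A. Beilinson, J. Bernstein, {\it A proof of Jantzen conjectures}. Adv. Soviet Math. 16, Part 1 (1993), 1--50.
\bibitem[BGS]{BGS} A. Beilinson, V. Ginzburg, W. Soergel, {\it Koszul duality patterns in representation theory}. J. Amer. Math. Soc. 9 (1996), 473--527.
\bibitem[BF]{BF} R.-O. Buchweitz, H. Flenner, {\it A semiregularity map for modules and applications to deformations}. Compositio Math. 137 (2003), 135--210.
\bibitem[DM]{DM} D. Davis, L. Mason-Brown, {\it Hodge theory, intertwining functors, and the Orbit Method for real reductive groups}. arXiv:2503.14794.
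\bibitem[DV1]{DV1} D. Davis, K. Vilonen, {\it Mixed Hodge modules and real groups}. arXiv:2202.08797.
\bibitem[DV2]{DV2} D. Davis, K. Vilonen, {\it Unitary representations of real groups and localization theory for Hodge modules}. arXiv:2309.13215.
\bibitem[HT]{HT} D. Huybrechts, R. Thomas, {\it Deformation-obstruction theory for complexes via Atiyah and Kodaira-Spencer classes}. Math. Ann. 346 (2010), 545--569.
\bibitem[Ka]{Ka} D. Kaledin, {\it Symplectic singularities from the Poisson point of view}. J. Reine Angew. Math. 600 (2006), 135--156.
\bibitem[KK]{KK} M. Kashiwara, T. Kawai, {\it On holonomic systems of microdifferential equations. III}. Publ. RIMS 17 (1981), 813--979.
\bibitem[L]{L} I. Losev, {\it Canonical filtrations on Harish-Chandra modules}. arXiv:2309.12007.
\bibitem[S1]{S1} M. Saito, {\it Modules de Hodge polarisables}. Publ. RIMS 24 (1988), 849--995.
\bibitem[S2]{S2} M. Saito, {\it Mixed Hodge modules}. Publ. RIMS 26 (1990), 221--333.
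\bibitem[SV]{SV} W. Schmid, K. Vilonen, {\it Hodge theory and unitary representations of reductive Lie groups}. arXiv:1206.5547.
\end{thebibliography}
\end{document}
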